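\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}
\newtheorem{Assumptions}{Hypothesis}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\ }
\title{Interior degenerate/singular parabolic equations in nondivergence form: the minimal time of null controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a parabolic equation in nondivergence form, degenerate and singular at an interior point, is null controllable. The coefficients are only measurable, and the quadratic form is only required to be bounded from below. We give a formula for the minimal control time, which can take every value in $[0,\infty]$. For controls acting on intervals this time is unchanged by any bounded potential depending on time and space. Without such a potential, the intervals can be replaced by sets of positive measure.
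\end{abstract}

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{linear}
\begin{cases}
u_t-a(x)u_{xx}-\dfrac{\lambda}{b(x)}u+c(t,x)u=h\chi_D, &(t,x)\in Q_T,\\
Bu(0)=Bu(1)=0,& t\in(0,T),\\
u(0,x)=u_0(x),& x\in(0,1).
\end{cases}
\end{equation}
Here $Q_T=(0,T)\times(0,1)$, $B$ stands for Dirichlet or Neumann conditions, $D\subset Q_T$ is measurable and $c\in L^\infty(Q_T)$ is real. The datum $u_0$ lies in $L^2_{1/a}=L^2((0,1),dx/a)$. The problem is {\it null controllable} if every $u_0$ is driven to $u(T)=0$ by some $h\in L^2(0,T;L^2_{1/a})$ with $\|h\|\le C\|u_0\|$. Fix $x_0\in(0,1)$ and put $V=-\lambda/(ab)$ and $d=|x-x_0|$.

\begin{Assumptions}\label{H1}
The functions $a,b$ are measurable and positive a.e., and $1/a,\,V\in L^1_{\rm loc}([0,1]\setminus\{x_0\})$.
\end{Assumptions}

We call $x_0$ {\it regular} if $1/a,V\in L^1(0,1)$, and {\it singular} otherwise. Let $\Omega$ be $[0,1]$ with the Dirichlet endpoints removed, and with $x_0$ removed if it is singular. Let $H^1_c(\Omega)$ consist of the $H^1$ functions with compact support in $\Omega$.

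\begin{Assumptions}\label{H2}
There exists $\kappa\in\R$ such that, for all $u\in H^1_c(\Omega)$,
\[
q(u):=\int_0^1\Big((u')^2+Vu^2+\kappa\frac{u^2}{a}\Big)dx\ge\int_0^1\frac{u^2}{a}\,dx .
\]
\end{Assumptions}

These two hypotheses serve to define the evolution, and we assume nothing else. The model coefficients are $a=d^{K_1}$ and $b=d^{K_2}$.

For $c=0$, Fragnelli \cite{F} proved Carleman estimates for \eqref{linear} and deduced an observability inequality. Her assumptions include $(x-x_0)a'\le K_1a$ and $(x-x_0)b'\le K_2b$ with $K_1,K_2<2$ and $K_1+K_2\le2$. They also include $(x-x_0)a'/a\in W^{1,\infty}$ and a strict Hardy-type bound on $\lambda$. Related results under structural assumptions of this kind are in \cite{FM1,FM3}, and stronger degeneracies with a control around $x_0$ are treated in \cite{FM2}. A strong interior degeneracy cannot be crossed by the control \cite{CFM}.

Rough coefficients have been studied by other methods. Bounded, uniformly elliptic coefficients independent of time are treated in \cite{AE}, and with measurable control sets in \cite{ApE}. The flatness approach of Martin, Rosier and Rouchon \cite{MRR} covers \eqref{linear} with $\lambda=c=0$ when $1/a\in L^p$ for some $p>1$. Benoit, Loyer and Rosier \cite{BLR} extended it to strongly degenerate equations in divergence form with $x/a\in L^p$, $p>1$. Measurable control sets for a power degeneracy appear in \cite{YGGS}. Potentials depending on time are allowed in \cite{LeR} for a nondegenerate diffusion coefficient of bounded variation. For the heat equation, they have recently been combined with measurable control sets by Zhu \cite{Z} and by Wang and Zhang \cite{WZ}.

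Our aim is to replace sufficient conditions by a characterization. Consider one side $e$ of a singular point $x_0$. Let $\vp$ and $\psi$ be a positive principal and a positive nonprincipal solution there of
\begin{equation}\label{ode}
-\vp''+(V+\kappa/a)\vp=0 .
\end{equation}
Let $\mu(x)$ be the infimum of $q(u)/\int u^2/a$ over the functions supported between $x_0$ and $x$. We set
\begin{equation}\label{Te}
T_e=\limsup_{x\to x_0}\frac{\log(\psi(x)/\vp(x))}{2\mu(x)}\quad\text{if $\dfrac{\vp\psi}{a}$ is integrable near $x_0$},
\end{equation}
and $T_e=\infty$ otherwise. We prove that $T_e$ is the minimal time needed to control that side from a set away from $x_0$ (Theorem \ref{main}). The control set may be any interval, for arbitrary bounded $c$, or any set of positive measure, for $c=0$. If the control acts on a neighbourhood of $x_0$, no condition is needed. For controls acting on both sides of $x_0$ and away from it, some consequences are the following.
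\begin{itemize}
\item If $\lambda=0$ and $d^2/a$ is monotone on each side, null controllability holds if and only if $d/a\in L^1(0,1)$.
\item For the model coefficients with $K_1,K_2>0$ and any admissible $\lambda\ne0$, it holds if and only if $K_1<K_2+2$.
\item For non-monotone coefficients, every minimal time in $[0,\infty]$ occurs, already with $\lambda=0$ and $d/a\in L^1(0,1)$.
\end{itemize}
As far as we know, the result for time-dependent $c$ is new even when $\lambda=0$ and $a$ is measurable and bounded between two positive constants.

We do not use Carleman estimates. For $c=0$ we combine the Remez inequality of Borwein and Erd\'elyi \cite{BE}, already applied to control problems in \cite{MRT}, with a grouping of eigenvalues that goes back to Schwartz \cite{S}. For $c\ne0$ we run a Lebeau--Robbiano iteration \cite{LR} on the trace of the solution at the uncontrolled end, which is the flat output of \cite{MRR}. The potential is handled through the determinants of Karlin and McGregor \cite{KM}. Their stability under bounded potentials was used, at a fixed time and for the heat equation, by Zhu \cite{Z}. Here we need determinants involving several times, and a way of transferring inequalities between quadratic forms by means of them. Obstructions to controllability caused by localized eigenfunctions are known from \cite{BCG,DM}.

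Section \ref{sec2} contains a normal form and some spectral lemmas. Section \ref{sec3} treats well-posedness and the determinants. The main theorem is proved in Section \ref{sec4} and applied to \eqref{linear} in Section \ref{sec5}. The letter $C$ denotes positive constants that may change from one occurrence to the next, and $f\asymp g$ means $f/C\le g\le Cf$.

\section{Preliminary results}\label{sec2}
The problem is the direct sum of its restrictions to the components of $\Omega$. We fix one component $J$.

\subsection{A normal form}
By Hypothesis \ref{H2} and the classical theory \cite[Ch.~XI]{H}, equation \eqref{ode} has solutions $\vp_-$ and $\vp_+$, positive inside $J$, attached to the left and to the right end. At an end belonging to $J$ the solution satisfies the Neumann condition. At any other end it is principal: $\vp_\pm^{-2}$ is not integrable there, and $\vp_\pm$ is a limit of solutions vanishing at points that tend to the end.

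Normalize by $\vp_\pm(x_1)=1$ at an interior point, and glue the two solutions, or their approximations, at $x_1$. Hypothesis \ref{H2} then gives $\vp_-'(x_1)>\vp_+'(x_1)$. After multiplying both by a constant we have $\vp_-'\vp_+-\vp_-\vp_+'=1$. Thus $\vp_-/\vp_+$ increases and both functions are positive on $J$. We make the Liouville-type substitution
\[
g=\vp_-\vp_+,\qquad s=\tfrac12\log(\vp_-/\vp_+),\qquad u=\sqrt{2g}\;w\circ s,\qquad \vr\circ s=4g^2/a .
\]

\begin{Lemma}\label{normal}
The map $s$ sends $J$ onto a closed interval $S$, and an end goes to infinity exactly when it is not in $J$. For $u\in H^1_c(J)$,
\[
\int_J\frac{u^2}{a}\,dx=\int_Sw^2\vr\,ds,\qquad q(u)=\int_\R\big((w')^2+w^2\big)ds,
\]
where $w$ is continued by $w(\bar s)e^{-|s-\bar s|}$ beyond each finite end $\bar s$ of $S$.
\end{Lemma}
\begin{proof}
The first claim follows from $(\vp_+/\vp_-)'=-\vp_-^{-2}$ and $(\vp_-/\vp_+)'=\vp_+^{-2}$. Since $s'=1/(2g)$, the first identity is a change of variables. Write $u=\vp_-z$, so that $z=\sqrt2e^{-s}w$. Then
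\[
q(u)=\int_J\vp_-^2(z')^2dx+\big[\vp_-\vp_-'z^2\big]=\int_S(w'-w)^2ds+\big[\vp_-\vp_-'z^2\big].
\]
The bracket contributes $0$ at a left Neumann end and $2w^2$ at a right one. Hence $q(u)$ equals $\int_S((w')^2+w^2)$ plus $w(\bar s)^2$ for each finite end.
\end{proof}

From now on $q$ denotes the form in the variable $s$, which is closed on $\cK=H^1(S)$. We put $\vr=0$ outside $S$ and write $\|\cdot\|$ for the norm of $X=L^2(S,\vr\,ds)$. Let $A\ge1$ be the associated self-adjoint operator. The equation $Aw=f$ means $-w''+w=\vr f$ on $\R$ with $w\in H^1(\R)$, so
\begin{equation}\label{green}
A^{-1}f(s)=\frac12\int e^{-|s-r|}f(r)\vr(r)\,dr .
\end{equation}
Up to the end of Section \ref{sec4}, we only use that $S\ni0$ is a closed interval, that $\vr>0$ a.e.\ on $S$, and that $A\ge1$.

\begin{Definition}
Let $\mu_\pm(R)$ be the infimum of $q(w)/\|w\|^2$ over the nonzero $w\in\cK$ vanishing for $\pm s\le R$, with $\inf\emptyset=\infty$. Set
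\[
T_\pm=\limsup_{R\to\infty}\frac{R}{\mu_\pm(R)}\quad\text{if }\int_{\pm s>0}\vr<\infty,\qquad T_\pm=\infty\quad\text{otherwise},
\]
and $T_*=\max\{T_-,T_+\}$.
\end{Definition}

Since $\vr\,ds=2g\,dx/a$, this agrees with \eqref{Te}. At a finite end of $S$ the value is $0$.

\begin{Lemma}\label{size}
If $\int_0^\infty\vr<\infty$, then $\mu_+(R)\to\infty$ and $T_+\asymp\limsup_{r\to\infty}r\int_r^{r+1}\vr$.
\end{Lemma}
\begin{proof}
Let $m(R)=\sup_{r\ge R}\int_r^{r+1}\vr$. The Sobolev inequality on unit intervals gives $1/\mu_+(R)\le Cm(R)$. Testing with functions equal to $1$ on $[r,r+1]$ and supported in $[r-1,r+2]$ gives $m(R+1)\le C/\mu_+(R)$.
\end{proof}

\subsection{Spectral lemmas}
In this subsection $\int\vr<\infty$. By \eqref{green}, $A^{-1}$ is compact. Its eigenvalues are simple, because the Wronskian of two $H^1(\R)$ solutions is constant and integrable. Let $1\le\lambda_1<\lambda_2<\dots$ be the eigenvalues of $A$, let $\phi_n$ be orthonormal eigenfunctions, and let $n(\Lambda)=\#\{n:\lambda_n\le\Lambda\}$. Bessel's inequality in $H^1(\R)$ gives $\sum\phi_n(s)^2/\lambda_n\le1/2$. Hence $\sum1/\lambda_n<\infty$.

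\begin{Lemma}\label{growth}
Let $w''=(1-z\vr)w$ with $z\in\mathbb C$, and let $|w(s_1)|+|w'(s_1)|\le1$, where $s_1$ ranges in a fixed bounded set. Then $|w|+|w'|\le Ce^{C\sqrt{|z|}}$ on each bounded interval. For every $\ve>0$, we have $|w(s)|\le C_\ve e^{|s|+\ve|z|}$ on $\R$.
\end{Lemma}
\begin{proof}
On $[-R,R]$ apply Gronwall's lemma to $|w'|+\sqrt{1+|z|}\,|w|$. Outside, apply it to $|w|+|w'|$, which gives the factor $\exp(|s|+|z|\int_{|r|>R}\vr)$. Then choose $R$ large.
\end{proof}

\begin{Lemma}\label{gap}
For $\Lambda>0$ and $0<\eta\le1$ there is $x\in[\Lambda,(1+\eta)\Lambda)$ such that
\[
\sum_{\lambda_n\le4\Lambda}\log\frac{4\Lambda}{|x-\lambda_n|}\le C_\eta\,n(4\Lambda).
\]
\end{Lemma}
\begin{proof}
Each term is nonnegative and has mean at most $C_\eta$ on that interval.
\end{proof}

\begin{Lemma}\label{remez}
Given $t_1,\gamma>0$, there is $C$ such that $\sup_{t\ge t_1}|P(t)|\le C\int_E|P|\,dt$ for all real finite sums $P(t)=\sum c_ne^{-\lambda_nt}$ and all $E\subset(0,t_1)$ with $|E|\ge\gamma$.
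\end{Lemma}
\begin{proof}
The main theorem of \cite{BE} states the following. Let $0=\lambda_0<\lambda_1<\dots$ with $\sum_{n\ge1}1/\lambda_n<\infty$, and let $\gamma'>0$. Then $\sup_{[0,r]}|p|\le C\sup_F|p|$ for all $p\in\operatorname{span}\{x^{\lambda_n}\}$ and $F\subset[r,1]$ with $|F|\ge\gamma'$, where $C$ depends only on $(\lambda_n)$ and $\gamma'$. Put $x=e^{-t}$ and apply this to the part of $E$ where $|P|\le2\gamma^{-1}\int_E|P|$, which has measure at least $\gamma/2$.
\end{proof}

\begin{Lemma}\label{interp}
Let $N=n(\Lambda)$, and let $\Theta$ be holomorphic near the disc $|z|\le2\Lambda$. For either choice of sign there are $\gamma_0,\dots,\gamma_{N-1}$ such that
\[
\sum_j\gamma_je^{\pm j\lambda_n/\Lambda}=\Theta(\lambda_n)\quad(n\le N),\qquad|\gamma_j|\le C^N\max_{|z|\le2\Lambda}|\Theta|,
\]
with an absolute constant $C$.
\end{Lemma}
\begin{proof}
The map $\zeta=e^{\pm z/\Lambda}$ is injective on the disc. It sends the boundary to a fixed Jordan curve surrounding $[e^{-1},e]$. Let $\Pi$ be the monic polynomial with zeros $e^{\pm\lambda_n/\Lambda}$, $n\le N$. On the curve $|\Pi|\ge C^{-N}$. The $\gamma_j$ are the coefficients of Hermite's interpolation polynomial
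\[
x\mapsto\frac1{2\pi i}\oint\frac{\Pi(\zeta)-\Pi(x)}{(\zeta-x)\Pi(\zeta)}\,\Theta(z(\zeta))\,d\zeta .\qedhere
\]
\end{proof}

\section{Well-posedness}\label{sec3}
After multiplication by $e^{-\kappa t}$, problem \eqref{linear} on $J$ becomes
\begin{equation}\label{abstract}
u_t+Au+cu=f,\qquad u(0)=u_0,
\end{equation}
with $f=h\chi_D$. Under the assumptions of \cite{F}, this is the weak formulation used there. We write $M=\|c\|_\infty$ and put $c=0$ for $t\notin(0,T)$. The next statement is the standard variational theory \cite{LM}.

\begin{Theorem}\label{wp}
For $u_0\in X$ and $f\in L^2(0,T;\cK')$, problem \eqref{abstract} has a unique solution in $C([0,T];X)\cap L^2(0,T;\cK)$. If $u_0\in\cK$ and $f\in L^2(0,T;X)$, then $u\in C([0,T];\cK)\cap H^1(0,T;X)$. The corresponding bounds depend only on $M$ and $T$.
\end{Theorem}

Let $U(t,t')$ be the evolution operator. Its exterior power $\wedge^mU$ acts on antisymmetric functions of $m$ variables, which we identify with functions on the set $\{s_1<\dots<s_m\}$. A superscript $0$ refers to the case $c=0$. The following lemma is a form of the Karlin--McGregor principle; compare \cite{KM,Z}.

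\begin{Lemma}\label{KM}
Let $\ell$ be the length of $(t',t)\cap(0,T)$. On nonnegative functions,
\[
0\le e^{-mM\ell}\wedge^mU^0(t,t')\le\wedge^mU(t,t')\le e^{mM\ell}\wedge^mU^0(t,t').
\]
\end{Lemma}
\begin{proof}
For $z\ge0$, the kernel of $(A+z)^{-1}$ has the form $f_1(\min\{s,r\})f_2(\max\{s,r\})$, with $f_1,f_2>0$ and $f_1/f_2$ increasing. The minors of such a kernel at ordered points are nonnegative \cite{GK}. Since $e^{-tA}=\lim(1+tA/n)^{-n}$, the operator $\wedge^mU^0$ preserves positivity. Next, $\wedge^mU$ is obtained by adding the potential $\mathcal C=\sum_ic(t,s_i)$ to the generator, and $|\mathcal C|\le mM$. The Dyson series in the nonnegative perturbation $mM-\mathcal C\le2mM$ gives both bounds.
\end{proof}

Suppose now that $S=[0,L]$. By Duhamel's formula, $U(t,t')$ maps $\cK'$ boundedly into $\cK$ for $t>t'$. It therefore has a kernel $p(t,s;t',s')$ with respect to $\vr\,ds'$, continuous in $(s,s')$. We put $p=0$ for $t\le t'$. A {\it source} is either a point $(t,0)$ with $t>0$, or one fixed point $(0,y)$ with $y\in S$. A {\it sink} is a point $(\theta,L)$ with $\theta>0$.

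\begin{Proposition}\label{minors}
For any $m$ sources $\xi_j$ and any $m$ sinks $\zeta_i$,
\[
e^{-mMT}\big|\det p^0(\zeta_i;\xi_j)\big|\le\big|\det p(\zeta_i;\xi_j)\big|\le e^{mMT}\big|\det p^0(\zeta_i;\xi_j)\big| .
\]
\end{Proposition}
\begin{proof}
We may assume that the sources are distinct, and likewise the sinks. Order the $2m$ points by time, putting a sink first in case of a tie. If at some stage more sinks than sources have been met, both determinants vanish.

Otherwise, suppose that $i$ sinks and $i+n$ sources precede the time $t$. Let $\Xi(t;s_1,\dots,s_n)$ be the determinant of values of $p$ whose columns are these sources, and whose rows are these sinks followed by the points $(t,s_1),\dots,(t,s_n)$. It changes as follows, up to signs that do not depend on $c$.
\begin{itemize}
\item Between two consecutive times it evolves by $\wedge^nU$.
\item At a sink it is replaced by its restriction to $s_n=L$.
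\item At a source $(t,0)$ it is replaced by $\delta_0\wedge\Xi$, since the new column vanishes at all earlier sinks.
\end{itemize}
As $0$ and $L$ are the extreme points of $S$, the last two operations respect the order of the variables. The source $(0,y)$, if present, comes first and only starts the process. Thus the final determinant is, up to a sign, an integral over ordered configurations of a product of kernels of operators $\wedge^nU$ with $n\le m$. These act on disjoint time intervals. The inequalities of Lemma \ref{KM} hold pointwise for the kernels, by continuity, and the claim follows.
\end{proof}

\section{Observability for the adjoint problem}\label{sec4}
We reverse time in the adjoint problem, which then reads
\begin{equation}\label{adj}
v_t+Av+cv=0,\qquad v(0)\in X .
\end{equation}
By duality, the inequality
\begin{equation}\label{obs}
\|v(T)\|^2\le C\iint_Dv^2\vr\,ds\,dt
\end{equation}
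is equivalent to null controllability, with $D$ and $c$ reflected by $t\mapsto T-t$. In the original variables, \eqref{obs} is the observability inequality of \cite{F}. For an open interval $\omega\subset J$, let $T_\omega$ be the largest of the values $T_\pm$ at those ends of $J$ that are not endpoints of $\omega$. If there is no such end, let $T_\omega=0$. Our main result is the following.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $D\subset(0,T)\times J$ be measurable.
\begin{enumerate}
\item If $D$ stays at positive distance from an end of $J$ whose value $T_\pm$ exceeds $T$, then \eqref{obs} fails for every bounded $c$.
\item If $c=0$ and $D\cap\{t<T-T_*\}$ has positive measure, then \eqref{obs} holds.
\item If $D=(0,T)\times\omega$ for a nonempty open interval $\omega$, and $T>T_\omega$, then \eqref{obs} holds for every bounded $c$. The constant depends on $c$ only through $\|c\|_\infty$.
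\end{enumerate}
\end{Theorem}

\subsection{Proof of Theorem \ref{main}.1}
Suppose that $S$ is unbounded on the right, that $D\subset\{s<R_0\}$ with $R_0>0$, and that \eqref{obs} holds. We show that $T\ge T_+$.

Let $u_0\ge0$. By duality there is a null control $h$, supported in $\{s<R_0\}$, with $\|h\|\le C\|u_0\|$. Let $z_t+Az=|h|$ and $z(0)=0$. Lemma \ref{KM} with $m=1$ gives $e^{-TA}u_0\le e^{2MT}z(T)$, and Theorem \ref{wp} gives $z\le C\|u_0\|$ everywhere.

Put $f=e^{-|s|}=2A^{-1}\delta_0$. Choose $C'$ so that $z\le C'\|u_0\|f$ at $s=R_0$, and test the equation with $(z-C'\|u_0\|f)_+\chi_{\{s>R_0\}}$. This function must vanish, so
\begin{equation}\label{IUplus}
(e^{-TA}u_0)(s)\le C\|u_0\|e^{-s}\qquad(s\ge R_0).
\end{equation}
We have $e^{-tA}f\le f$, because $\delta_0\ge0$. By \eqref{green} and \eqref{IUplus}, for $s\ge R_0$,
\[
\frac12e^{-s}\int_0^s\vr\le A^{-1}f=\int_0^Te^{-tA}f\,dt+e^{-TA}A^{-1}f\le Ce^{-s}.
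\]
Hence $\int_0^\infty\vr<\infty$. Now let $R\ge R_0$, and take $u_0\ge0$ vanishing for $s\le R$, with $\|u_0\|=1$ and $q(u_0)\le\mu_+(R)+1$. Jensen's inequality and \eqref{IUplus} give
\[
e^{-T(\mu_+(R)+1)}\le\langle e^{-TA}u_0,u_0\rangle\le Ce^{-R}.
\]
Thus $T\mu_+(R)\ge R-C$, and $T\ge T_+$. \qed

\subsection{Proof of Theorem \ref{main}.2}
Here $T_*<\infty$, so $\int\vr<\infty$. Let $t_1>0$ satisfy $\tau:=T-t_1>T_*$. We prove that
\begin{equation}\label{L1}
\|v(T)\|\le C\iint_D|v|\,ds\,dt
\end{equation}
for every bounded $D\subset(0,t_1)\times S$ of positive measure. This implies the claim, since we can shrink the given set so that $\vr\ge1/C$ on it. By density we may assume that $v(t_1)=\sum v_n\phi_n$ is a finite sum. Fix $\tau'\in(T_*,\tau)$ and $0<\eta\le1/10$ with $(1+\eta)^3\tau'<\tau$.

\step{Step 1: bounds at the observed points.}
By Fubini's theorem, the sections $\{t:(t,s)\in D\}$ have measure at least some $\gamma>0$ for all $s$ in a set $\omega_0$ of positive measure. Lemma \ref{remez} and Chebyshev's inequality give a set $\omega'\subset\omega_0$, with $|\omega'|\ge|\omega_0|/2$, on which
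\[
\sup_{t\ge t_1}|v(t,s)|\le\cO:=C\iint_D|v| .
\]
For $s\in\omega'$ put $r_s(z)=\sum v_n\phi_n(s)/(z-\lambda_n)$. On the line $\re z=-1$ we have $r_s(z)=-\int_0^\infty e^{zt}v(t_1+t,s)\,dt$, so $|r_s|\le\cO$ there. Remove the poles with the Blaschke factors $(z-\lambda_n)/(z+2+\lambda_n)$. The maximum principle gives
\[
|r_s(z)|\le\cO\prod_{n\ge1}\frac{|z+2+\lambda_n|}{|z-\lambda_n|}\qquad(\re z\ge-1).
\]
For $k\ge0$, let $x_k$ be given by Lemma \ref{gap} with $\Lambda=(1+\eta)^k/2$. Then $x_0<\lambda_1$ and $x_k<x_{k+1}\le(1+\eta)^2x_k$. Let $\Gamma_k$ be the boundary of the rectangle $x_k\le\re z\le x_{k+1}$, $|\operatorname{Im}z|\le x_k$. It lies in the disc $|z|\le2x_k$.

On $\Gamma_k$, the factors with $\lambda_n\le Cx_k$ are controlled by Lemma \ref{gap} on the vertical sides, and by $|z-\lambda_n|\ge x_k$ on the horizontal ones. Each remaining factor is at most $1+Cx_k/\lambda_n$. So the logarithm of the product is at most $C\sum_n\min\{1,x_k/\lambda_n\}$, which is $o(x_k)$ by dominated convergence. Hence
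\begin{equation}\label{rs}
|r_s(z)|\le\cO\,e^{o(x_k)}\qquad(z\in\Gamma_k,\ s\in\omega').
\end{equation}
The $o(x_k)$ terms here and below do not depend on $v$.

\step{Step 2: propagation from two points.}
Let $\delta=\delta_0/x_k$, where $\delta_0$ is so small that $\delta^2+2\delta_0\int\vr\le1/3$ for all $k$. Some interval of length $\delta$ meets $\omega'$ in measure at least $\delta/C$. Thus there are $s_1,s_2\in\omega'$ with $\delta/C\le s_2-s_1\le\delta$.

Let $Z_0,Z_1$ solve $w''=(1-z\vr)w$ with Cauchy data $(1,0)$ and $(0,1)$ at $s_1$. We have
\[
Z_1(s)=s-s_1+\int_{s_1}^s(s-r)(1-z\vr)Z_1\,dr,
\]
and so $|Z_1(s_2)|\ge(s_2-s_1)/2$ for $|z|\le2x_k$. The functions $P_2=Z_1/Z_1(s_2)$ and $P_1=Z_0-Z_0(s_2)P_2$ are therefore holomorphic in this disc. Lemma \ref{growth} bounds them by $e^{|s|+o(x_k)}$, and every solution equals $w(s_1)P_1+w(s_2)P_2$. By the residue theorem,
\[
f_k(s):=\sum_{x_k<\lambda_n<x_{k+1}}v_ne^{-\tau\lambda_n}\phi_n(s)=\frac1{2\pi i}\oint_{\Gamma_k}e^{-\tau z}\big(r_{s_1}P_1+r_{s_2}P_2\big)dz .
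\]
With \eqref{rs}, this yields
\begin{equation}\label{fk}
|f_k(s)|\le\cO\,e^{|s|-\tau x_k+o(x_k)}\qquad(s\in\R).
\end{equation}

\step{Step 3: localization.}
Choose $R_k$ with $\mu_\pm(R_k)\ge(1+\eta)x_{k+1}$. For large $k$ we can take $R_k=(1+\eta)^3\tau'x_k$, because $\tau'>T_*$. Let $\xi$ vanish for $|s|\le R_k$, equal $1$ for $|s|\ge R_k+1$, and be affine in between. Put $m_k=\sup_{|s|\le R_k+1}|f_k|$. Then
\[
(1+\eta)x_{k+1}\|\xi f_k\|^2\le\langle Af_k,\xi^2f_k\rangle+\int(\xi')^2f_k^2\le x_{k+1}\|f_k\|\,\|\xi f_k\|+2m_k^2 .
\]
Since $\|f_k\|\le\|\xi f_k\|+Cm_k$, we get $\|f_k\|\le Cm_k$. By \eqref{fk},
\[
\|v(T)\|\le\sum_k\|f_k\|\le C\cO\sum_ke^{R_k-\tau x_k+o(x_k)}\le C\cO .
\]
This proves \eqref{L1}. \qed

\medskip
Apply \eqref{L1} to a nonnegative solution on a rectangle, and use $\int_0^\infty e^{-tA}dt=A^{-1}$ together with \eqref{green}. We obtain
\begin{equation}\label{IU}
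\|e^{-tA}f\|\le C\int fe^{-|s|}\vr\,ds\qquad(f\ge0,\ t>T_*).
\end{equation}

\subsection{A boundary estimate with a potential}
\begin{Proposition}\label{bdry}
Let $S=[0,L]$ or $S=[0,\infty)$, let $\int\vr<\infty$, and let $T>0$. There is $C$, depending only on $\vr$, $T$ and $M$, such that every solution of \eqref{adj} with $v(0)\in\cK$ satisfies
\[
|v(T,y)|\le Ce^y\int_0^T|v(t,0)|\,dt\qquad(y\in S).
\]
\end{Proposition}

\begin{proof}
If $S=[0,\infty)$, it suffices to treat the truncations $[0,L]$, $L\ge1$, with $C$ independent of $L$. Indeed, test \eqref{adj} with the exponential continuation of $\phi\in H^1(0,L)$. This shows that $v$ solves the truncated problem with right-hand side $\phi\mapsto-\int_L^\infty(v_t+cv)\phi\vr$. Its norm in $L^2(0,T;\cK')$ is at most $(\int_L^\infty\vr)^{1/2}\|v_t+cv\|_{L^2(0,T;X)}$, which tends to $0$. By Theorem \ref{wp}, the estimate passes to the limit.

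So let $S=[0,L]$, with eigenvalues $\lambda_n$. Let $\lambda_n^*$ be the eigenvalues before truncation. By the min--max principle, $\lambda_n\ge\lambda_n^*$, and $\lambda_2$ is bounded independently of $L$. Put
\[
W_k=\sum_{l=0}^k\sum_n\log\Big(1+\frac{4^l}{(\lambda_n^*)^2}\Big).
\]
Then $W_k\le W_{k+1}\le5W_k$, and $W_k\ge k$ for large $k$. Moreover $\sum2^{-k}W_k<\infty$, because $\sum_l2^{-l}\log(1+4^l/x^2)\le C/x$.

Choose $\Lambda_k\in[2^k,2^{k+1})$ by Lemma \ref{gap}, and set
\[
N_k=n(\Lambda_k),\qquad\sigma_k=\sum_{\lambda_n>\Lambda_k}\frac1{\lambda_n}\le\sum_n\min\Big\{2^{-k},\frac1{\lambda_n^*}\Big\}.
\]
Thus $\sigma_k\to0$ uniformly in $L$. We consider only large $k$, so that $N_k\ge2$. Each of the following quantities is at most $CW_k$:
\[
\log\Lambda_k,\quad n(2^{k+2}),\quad\sum_{l\le k}N_l,\quad\sum_{\lambda_n\le\Lambda_k}\log\Big(1+\frac{\Lambda_k}{\lambda_n}\Big),\quad\sum_{\lambda_n>\Lambda_k}\frac{\Lambda_k^2}{\lambda_n^2}.
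\]
All constants are independent of $L$, $y$ and $k$. Below, $p$ is the kernel for the reflected potential $c(T-t,\cdot)$. We shall cancel the solution issued from $(0,y)$ by sources at $s=0$, looking only at its trace at $s=L$.

\step{Step 1: the trace when $c=0$.}
Let $Y(s,z)$ solve $Y''=(1-z\vr)Y$ with $Y(0)=Y'(0)=1$. Put $\Delta(z)=\frac12e^{-L}(Y+Y')(L,z)$. By Lemma \ref{growth} and Hadamard's theorem,
\[
\Delta(z)=\prod_n\Big(1-\frac z{\lambda_n}\Big),\qquad e^{-y}Y(y,z)=\prod_n\Big(1-\frac z{\nu_n}\Big).
\]
Here $\nu_n\ge\lambda_n$ are the eigenvalues on $[0,y]$ with a Dirichlet condition at $y$; the second product is $1$ if $y=0$. Let $g_y(t)=2e^{L-y}p^0(t,L;0,y)$. The formula for the Green function gives
\[
\int_0^\infty e^{zt}g_y(t)\,dt=\mathcal G_y(z):=\frac{e^{-y}Y(y,z)}{\Delta(z)}\qquad(\re z<\lambda_1).
\]
For $t>0$, split the eigenfunction expansion as $g_y=g_y^\le+g_y^>$, according to whether $\lambda_n\le\Lambda_k$ or not. In particular,
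\begin{equation}\label{low}
g_0^\le(t)=-\sum_{n\le N_k}\frac{e^{-\lambda_nt}}{\Delta'(\lambda_n)} .
\end{equation}
We claim that
\begin{align}
&g_y(t)\le e^{CW_k},\qquad|g_y^>(t)|\le e^{CW_k-\Lambda_k(t-\sigma_k)}&&(t\ge\sigma_k+1/\Lambda_k),\label{late}\\
&0\le g_0(t)\le e^{CW_k+3\Lambda_k(t-\sigma_k)}&&(t\in\R).\label{early}
\end{align}

The point $1-z/\nu_n$ lies on the segment from $1$ to $1-z/\lambda_n$. Hence
\[
|\mathcal G_y(z)|\le\prod_n\max\{1,|1-z/\lambda_n|^{-1}\}.
\]
On the rays $\arg z=\pm\pi/4$, the $n$-th factor is at most $\min\{\sqrt2,e^{\re z/\lambda_n}\}$. On the line $\re z=\Lambda_k$, use Lemma \ref{gap} for $\lambda_n\le2^{k+2}$, and $(1-x)^{-1}\le e^{x+x^2}$, $0\le x\le1/2$, for the other factors. In both cases $|\mathcal G_y(z)|\le e^{CW_k+\sigma_k\re z}$. Up to a constant factor, $g_y(t)$ is the integral of $e^{-tz}\mathcal G_y(z)$ over the boundary of the sector $|\arg z|\le\pi/4$. Likewise $g_y^>(t)$ is the integral over the boundary of the part of the sector where $\re z\ge\Lambda_k$. This gives \eqref{late}.

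For \eqref{early}, invert the Laplace transform on the line $z=-3\Lambda_k+i\zeta$. Keep the first two factors of $\Delta$ and those with $\lambda_n>\Lambda_k$; the others have modulus at least $1$. Since $1+x\ge e^{x-x^2/2}$ for $x\ge0$,
\[
|\Delta(z)|\ge(1+\zeta^2/\lambda_2^2)\,e^{3\Lambda_k\sigma_k-CW_k},
\]
and \eqref{early} follows.

\step{Step 2: the choice of times.}
Let $C_1,C_2\ge1$ be constants to be fixed, and let $C_3=5C_1+5C_2+C$. Starting from any $t_{k_0}\in[T/4,T/2]$, define
\[
t_{k+1}=t_k+\sigma_k-\sigma_{k+1}+\frac{C_3W_k}{\Lambda_k},\qquad\theta_k=t_k+\sigma_k-\frac{C_1W_k}{\Lambda_k}.
\]
The sources of level $k\ge k_0$ are at the times $t_k+j/\Lambda_k$, and the sinks of level $k$ are at the times $\theta_k+j/\Lambda_k$, for $0\le j<N_k$. The source $(0,y)$ is given level $k_0-1$.

Choose $k_0$ large, depending on $C_1$ and $C_2$ but not on $L$. Then all sources precede $3T/4$. Moreover, a source time $t$ and a sink time $\theta$ satisfy
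\begin{equation}\label{sep}
\Lambda_k(\theta-t-\sigma_k)\ge C_2W_k
\end{equation}
in each of the following cases:
\begin{itemize}
\item $t$ has level less than $k$ and $\theta$ has level $k$;
\item $t$ has level at most $k$, and $\theta$ has level $k+1$ or lies in $[T,T+1]$.
\end{itemize}
For $t=0$ or $\theta\ge T$ this follows from the choice of $k_0$. Otherwise it follows from
\[
\theta_{k+1}-t_k-\frac{N_k}{\Lambda_k}-\sigma_k\ge\frac{5C_2W_k}{\Lambda_k}\ge\frac{C_2W_{k+1}}{\Lambda_{k+1}} .
\]

Attach to the source $(0,y)$ the solution $e^{-y}p(\cdot\,;0,y)$, and to a source $(t,0)$ the solution $p(\cdot\,;t,0)$. Let $\beta$ and $\alpha$ be real vectors of coefficients for the sources of level less than $k$ and of level $k$, respectively, with Euclidean norms $|\beta|$ and $|\alpha|$. Let $G_{\beta,\alpha}(\theta)$ be $2e^L$ times the value at $(\theta,L)$ of the corresponding combination. Finally, put
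\[
|G|_k^2=\sum_{j<N_k}G(\theta_k+j/\Lambda_k)^2,\qquad[G]_k^2=|G|_{k+1}^2+\int_T^{T+1}G^2d\theta .
\]

\step{Step 3: one stage when $c=0$.}
By \eqref{early}, the new sources are almost invisible at the sinks of the same level:
\begin{equation}\label{invisible}
|G_{0,\alpha}|_k\le e^{(C-3C_1)W_k}|\alpha| .
\end{equation}
Given $\beta$, write the low-frequency part of $G_{\beta,0}$ as $G^\le(\theta_k+t)=\sum_{n\le N_k}b_ne^{-\lambda_nt}$. Factor $\Delta=\Delta_\le\Delta_>$ in the same way, and set
\[
P(z)=\sum_{n\le N_k}b_n\frac{\Delta_\le(z)-\Delta_\le(\lambda_n)}{z-\lambda_n},\qquad\text{so that }P(\lambda_n)=b_n\Delta_\le'(\lambda_n).
\]
We have $|\Delta_\le'|\le e^{CW_k}$ on the disc $|z|\le2\Lambda_k$. For fixed $z$ in the disc, apply Lemma \ref{interp} to $\zeta\mapsto(\Delta_\le(z)-\Delta_\le(\zeta))/(z-\zeta)$. This expresses $P(z)$ through the values $G^\le(\theta_k+j/\Lambda_k)$, and gives $|P(z)|\le e^{CW_k}|G^\le|_k$.

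By \eqref{low}, the new sources cancel $G^\le$ after the last of them if
\[
\sum_j\alpha_je^{j\lambda_n/\Lambda_k}=P(\lambda_n)\Delta_>(\lambda_n)e^{(\theta_k-t_k)\lambda_n}\qquad(n\le N_k).
\]
Since $|1-\zeta|e^{\re\zeta}\le e^{|\zeta|^2/2}$, we have $|\Delta_>(z)e^{\sigma_kz}|\le e^{CW_k}$ on the disc. Using Lemma \ref{interp} again and taking real parts, we find a solution with
\begin{equation}\label{cost}
|\alpha|\le e^{(C+2C_1)W_k}|G^\le|_k .
\end{equation}
Fix $C_1=2C$, with $C$ as in \eqref{invisible} and \eqref{cost}. Put
\[
B_k=e^{5CW_k},\qquad\ve_k=e^{-C_2W_k/3},\qquad x(\beta)=|G_{\beta,0}|_k+\ve_k|\beta| .
\]
By \eqref{late} and \eqref{sep}, for large $C_2$ we have $|G^\le|_k\le x(\beta)$. Hence this $\alpha$ satisfies
\[
|\alpha|\le B_kx(\beta),\qquad[G_{\beta,\alpha}]_k\le e^{(C'-C_2)W_k}(|\beta|+|\alpha|)\le\ve_kx(\beta),
\]
where $C'$ does not depend on $C_2$.

Consider the positive definite quadratic forms
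\[
Q_0(\beta,\alpha)=\ve_k^2|\beta|^2+B_k^{-2}|\alpha|^2+|G_{\beta,\alpha}|_k^2,\qquad Q_1=Q_0+\ve_k^{-2}[G_{\beta,\alpha}]_k^2,
\]
and let $\widehat Q_i(\beta)=\min_\alpha Q_i(\beta,\alpha)$. By \eqref{invisible}, $|G_{0,\alpha}|_k\le|\alpha|/B_k$ for every $\alpha$, so $x(\beta)^2\le3\widehat Q_0(\beta)$. The vector $\alpha$ just constructed gives $\widehat Q_1(\beta)\le7x(\beta)^2$. Therefore
\begin{equation}\label{forms}
\widehat Q_1\le21\,\widehat Q_0\qquad\text{when }c=0 .
\end{equation}

\step{Step 4: one stage for general $c$.}
Define the same forms with the kernel $p$, keeping $B_k$ and $\ve_k$. Let $n\le CW_k$ be the number of sources of level at most $k$. The forms $Q_0$, $Q_1$ and their restrictions to $\beta=0$ are all of the type
\[
Q(\gamma)=\sum_id_i\gamma_i^2+\int\Big(\sum_i\gamma_iG_i\Big)^2d\mathfrak m,
\]
where $d_i>0$ and the measure $\mathfrak m\ge0$ do not depend on $c$. The Cauchy--Binet formula gives
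\[
\det Q=\sum_I\frac{\prod_{i\notin I}d_i}{|I|!}\int\Big(\det\big[G_i(\vartheta_j)\big]_{i\in I,\ j\le|I|}\Big)^2d\mathfrak m(\vartheta_1)\cdots d\mathfrak m(\vartheta_{|I|}),
\]
where $I$ runs over the sets of sources. By Proposition \ref{minors}, the potential changes each of the four determinants by a factor between $e^{-2nMT}$ and $e^{2nMT}$. By Schur's formula, $\det\widehat Q_i=\det Q_i/\det(Q_i|_{\beta=0})$. Together with \eqref{forms}, this yields
\[
\det\widehat Q_1/\det\widehat Q_0\le21^ne^{8nMT}.
\]
But $\widehat Q_1\ge\widehat Q_0$, so all eigenvalues of $\widehat Q_1$ relative to $\widehat Q_0$ are at least $1$. Each of them is therefore at most their product. Hence $\widehat Q_1(\beta)\le21^ne^{8nMT}Q_0(\beta,0)$.

Consequently there is $C_4$, {\it independent of $C_2$}, such that every $\beta$ admits an $\alpha$ with
\begin{equation}\label{stage}
|\alpha|\le e^{C_4W_k}x(\beta),\qquad[G_{\beta,\alpha}]_k\le e^{C_4W_k}\ve_kx(\beta),
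\end{equation}
where $x(\beta)$ is now computed with $p$. We fix $C_2\ge15C_4+18$, large enough for Step 3, and then fix $k_0$.

\step{Step 5: iteration.}
Start with $\beta^{k_0}=1$. Given $\beta^k$, choose $\alpha^k$ by \eqref{stage} and put $\beta^{k+1}=(\beta^k,\alpha^k)$. Let
\[
H_k=|\beta^k|+e^{(C_4+1)W_k}x(\beta^k).
\]
By \eqref{late} and Lemma \ref{KM}, $H_{k_0}\le C$. From \eqref{stage} we get
\[
|\alpha^k|\le e^{-W_k}H_k,\qquad|\beta^{k+1}|\le H_k,\qquad x(\beta^{k+1})\le2\ve_kH_k .
\]
Thus $H_{k+1}\le(1+2e^{-W_k})H_k$, and $H_k$ is bounded. It follows that $|\alpha^k|\le Ce^{-W_k}$ and $[G_{\beta^k,\alpha^k}]_k\to0$.

Since $\sum N_ke^{-W_k}<\infty$ and all sources precede $3T/4$, the series
\[
F=e^{-y}p(T,\cdot\,;0,y)+\sum_{k,j}\alpha_j^k\,p(T,\cdot\,;t_k+j/\Lambda_k,0)
\]
converges in $\cK$. The potential vanishes after $T$, so $(e^{-tA}F)(L)=0$ for $0<t<1$. The eigenvalues are simple, and $\phi_n(L)\ne0$ by the boundary condition $\phi_n'(L)=-\phi_n(L)$. Uniqueness for Dirichlet series gives $F=0$.

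Finally, $v(T-t,s)=\langle p(T,\cdot\,;t,s),v(0)\rangle$. Pairing $F$ with $v(0)$, we obtain
\[
e^{-y}|v(T,y)|\le C\sum_ke^{-W_k}\sum_{j<N_k}|v(T-t_k-j/\Lambda_k,0)| .
\]
Changing $t_{k_0}$ translates all the $t_k$ by the same amount. Averaging over $t_{k_0}\in[T/4,T/2]$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}.3}
We work in the variable $s$ and write $\cO^2=\int_0^T\!\int_\omega v^2\vr$. Fix $s_1<s_2$ in $\omega$. Let $\xi$ vanish for $s\le s_1$, equal $1$ for $s\ge s_2$, and be affine in between. By symmetry, it is enough to prove $\|\xi v(T)\|\le C\cO$.

Choose a Lipschitz function $0\le\eta\le1$ that vanishes a.e.\ on $S\setminus\omega$ and equals $1$ on $[s_1,s_2]$. If $\omega$ reaches the right end of $S$, take $\eta=1$ for all $s\ge s_1$. We can arrange that $(\eta')^2\le C\vr\chi_\omega$, by letting $\eta'$ vanish outside a subset of $\omega$ on which $\vr$ is bounded from below. Testing \eqref{adj} with $t\eta^2v$ gives the Caccioppoli inequality
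\begin{equation}\label{caccio}
T\|\eta v(T)\|^2+\int_0^Tt\,q(\eta v)\,dt\le C\cO^2 .
\end{equation}
If $\omega$ reaches the right end, this finishes the proof.

Otherwise $T>T_+$, and we choose $0<t'<t''<T-T_+$. Translate $s_1$ to $0$, and let $A_+$ be the operator of Section \ref{sec2} on $S_+=S\cap[0,\infty)$. Its value $T_*$ equals $T_+$. On $S_+$,
\[
(\partial_t+A_++c)(\xi v)=f,\qquad\langle f,\phi\rangle=\int\xi'(v\phi'-v'\phi)\,ds .
\]
By \eqref{caccio}, the norm of $f$ in $L^2(t',T;H^1(S_+)')$ is at most $C\cO$. Let $z$ solve the same equation with $z(t')=0$. By Theorem \ref{wp},
\[
\|z(T)\|+\int_{t'}^T|z(t,0)|\,dt\le C\cO .
\]
The function $\tilde v=\xi v-z$ solves the homogeneous equation, and $\tilde v(t,0)=-z(t,0)$. Proposition \ref{bdry} on $(t',t'')$ gives $|\tilde v(t'',y)|\le Ce^y\cO$. By Lemma \ref{KM} and \eqref{IU},
\[
\|\tilde v(T)\|\le C\big\|e^{-(T-t'')A_+}|\tilde v(t'')|\big\|\le C\cO\int_{S_+}\vr .
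\]
Hence $\|\xi v(T)\|\le C\cO$. \qed

\begin{Remark}
If \eqref{IU} holds at some time $t$, then by duality so does \eqref{IUplus} at both ends, and hence $t\ge T_*$. Thus $T_*$ is also the infimum of the times at which \eqref{IU} holds. That inequality is a form of the intrinsic ultracontractivity of Davies and Simon \cite{DS}.
\end{Remark}

\section{Applications to null controllability}\label{sec5}
At the ends $0$ and $1$ of $\Omega$ we have $T_\pm=0$. For a Neumann end this is part of the definition. At a Dirichlet end, $g\asymp e^{-2|s|}$ and $1/a$ is integrable, so Lemma \ref{size} applies. Theorem \ref{main} now gives the following classification.

\begin{Corollary}\label{class}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $c\in L^\infty(Q_T)$ and $D=(0,T)\times\omega$.
\begin{enumerate}
\item Let $\omega$ be a nonempty open interval. If $x_0$ is regular or $x_0\in\omega$, then \eqref{linear} is null controllable for every $T>0$.
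\item If $x_0$ is singular and $\omega$ lies on one side of it, then \eqref{linear} is null controllable for no $T$.
\item Let $x_0$ be singular, and let $\omega$ consist of two nonempty open intervals, one on each side of $x_0$ and at positive distance from it. Let $T_0$ be the larger of the two values \eqref{Te}. Then \eqref{linear} is null controllable if $T>T_0$, and it is not if $T<T_0$.
\end{enumerate}
If $c=0$, the intervals in the third statement may be replaced by sets of positive measure. If moreover $x_0$ is regular, every $D\subset Q_T$ of positive measure gives null controllability.
\end{Corollary}

The second statement holds because, by Lemma \ref{KM}, a nonzero datum $u_0\ge0$ on the uncontrolled side never reaches $0$. In particular, the case $x_0\notin\overline\omega$ of \cite[Proposition 5.1]{F} must be restricted to regular $x_0$; compare \cite{CFM}.

To compute \eqref{Te}, we may use any $\kappa$ for which \eqref{ode} is nonoscillatory at the end considered. Indeed, the substitution of Section \ref{sec2} can be made locally near that end. If $\vr$ is integrable there for one value of $\kappa$, any other value leads to $w''=(1+{\rm const}\cdot\vr)w$. This equation has solutions asymptotic to $e^{\pm s}$ \cite[Ch.~XI, \S9]{H}. So $g$ changes by a bounded factor, while $s$ and $\mu$ change by bounded amounts.

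\begin{Corollary}\label{explicit}
Suppose that $\vp\psi\asymp d$ on one side of a singular point $x_0$; this holds, for instance, if $\lambda=0$. With integrals taken on that side, $T_e=\infty$ if $\int d/a=\infty$, and otherwise
\[
T_e\asymp\limsup_{\delta\to0}\;\delta\log\frac1\delta\int_{\delta<d<2\delta}\frac{dx}{a}.
\]
If $d^2/a$ is monotone, then $T_e=0$ whenever $\int d/a<\infty$.
\end{Corollary}
\begin{proof}
We have $|s'|\asymp1/d$, $|s|\asymp\log(1/d)$ and $\vr\asymp d^2/a$. The first claim follows from Lemma \ref{size}. In the monotone case, an integrable $\vr$ is comparable to a nonincreasing integrable function of $|s|$, so $|s|\vr\to0$.
\end{proof}

This covers the coefficients of \cite{F}. There, in the singular case, $1/a+|V|\le Cd^{-2}$ and the bound on $\lambda$ give $q(u)\asymp\int(u')^2$ by Hardy's inequality. Hence $g(x)=\sup_uu(x)^2/q(u)\asymp d$. Also $d^2/a$ is monotone and $a\ge d^{K_1}/C$ with $K_1<2$, so $T_0=0$. Beyond that range, for $\lambda=0$ and $a=d^2\log^\gamma(e/d)$, we find $T_0=0$ if $\gamma>1$ and $T_0=\infty$ otherwise.

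For the model coefficients with $K_1,K_2>0$ and $\lambda\ne0$, put $K=K_1+K_2$. By Hardy's inequality and the optimality of its constant, Hypothesis \ref{H2} holds exactly in three cases: $K<2$; $K=2$ and $\lambda\le1/4$; $K>2$ and $\lambda<0$. The point $x_0$ is regular if $K<1$.

\begin{Corollary}\label{powers}
In all these cases with $K\ge1$, we have $T_0=0$ if $K_1<K_2+2$, and $T_0=\infty$ otherwise.
\end{Corollary}
\begin{proof}
Take $\kappa=0$, so that \eqref{ode} is an Euler or a Bessel equation. We find $\vp\psi\asymp d\log(1/d)$ if $K=2$ and $\lambda=1/4$, $\vp\psi\asymp d^{K/2}$ if $K>2$, and $\vp\psi\asymp d$ in the other cases. Thus $\vp\psi/a$ is integrable exactly when $K_1<K_2+2$, a condition that is automatic for $K\le2$. In each case $\vr\asymp(\vp\psi)^2/a$ is comparable to a function that is monotone near $x_0$. We conclude as in Corollary \ref{explicit}.
\end{proof}

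\begin{Remark}
Let $\lambda=0$, $d_j=e^{-j^2}$ and
\[
\frac1a=\frac1d+\sum_{j\ge1}\frac{1}{j^2d_j^2}\,\chi_{\{d_j<d<2d_j\}} .
\]
Corollary \ref{explicit} gives $0<T_0<\infty$. Replacing $a$ by $a/\tau$ multiplies $T_0$ by $\tau$, so every positive minimal time occurs. With $d_j=e^{-j^3}$ we get $T_0=\infty$, although $d/a$ is integrable.
\end{Remark}

\begin{Remark}
Two questions are not settled here. The first is the behaviour at $T=T_0$ when $0<T_0<\infty$. The second is whether a time-dependent potential and a merely measurable control set can be allowed together, as they can for the heat equation \cite{WZ,Z}.
\end{Remark}

\end{document}
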